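\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\EG}{\operatorname{EG}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vo}{\boldsymbol{\omega}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wps}{w_{\mathrm{p}}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{A Linear Pseudo-Weight Spectrum Gap for \\
       Tanner Graphs from Projective and Euclidean Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
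At high signal-to-noise ratio, the loss of linear programming (LP) decoding
against maximum-likelihood (ML) decoding is governed by the lightest minimal
pseudo-codewords that are not multiples of codewords. We show that for the
low-density parity-check (LDPC) codes of the projective and Euclidean planes of
order $q=2^s$, all of these have Gaussian-channel pseudo-weight at least $4/3$
times the minimum distance. Earlier bounds of this kind required the components
to be small integers. For the erasure channel we obtain the factor $3/2$. In
the projective case, a construction shows that both pseudo-weight spectrum gaps
grow exactly linearly in $q$. We also disprove the conjecture that minimal
pseudo-codewords with components zero and one are codewords.
\end{abstract}

\noindent\textbf{Index terms} --- Linear programming decoding, minimal
pseudo-codewords, pseudo-weight spectrum gap, stopping sets, codes from
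projective planes, codes from Euclidean planes.

\section{Introduction}

The motivation for this paper is the observation that codes from finite planes
perform very well under iterative decoding~\cite{KLF}. The closely related LP
decoder~\cite{FWK,VK} is described by its minimal pseudo-codewords. Smarandache
and Vontobel~\cite{SV} proposed to measure its loss by the pseudo-weight
spectrum gap. This is the smallest pseudo-weight of a minimal pseudo-codeword
that is not a multiple of a codeword, minus the minimum distance $d$.

For the additive white Gaussian noise channel (AWGNC), they observed that the
gap is non-negative and computed it for small planes. It is in fact positive,
by a result of Xia and Fu~\cite{XF}. For $\PG(2,q)$, where $d=q+2$, the
following pseudo-weight bounds for non-codewords are given in~\cite{SV} (see
also~\cite{SmW}):
\begin{itemize}
\item $q+4$, or $q+5$ if $q\ge8$, for components in $\{0,1\}$;
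\item $\frac{32}{27}d$ if the non-zero components take the values $1$ and $2$,
      and $\frac43d$ if moreover there are at least $d$ ones;
\item $\frac98d$, and similar bounds with constants that tend to $1$, for
      larger integer components under a parity condition.
\end{itemize}
None of these yields a bound on the gap, because the components of a minimal
pseudo-codeword are not restricted in this way. The first case is also studied
in finite geometry, where it concerns sets without tangents that are not of
even type. Blokhuis, Sz\H{o}nyi, and Weiner~\cite{BSW} proved the bound
$q+1+\sqrt{q/6}$, and an improvement by means of a stability theorem appears
in~\cite{WS}. We know of no earlier bound of the form $(1+c)q$;
see~\cite{HN,Dover} for recent accounts.

Our main result is the bound $\frac43d$ for \emph{every} minimal pseudo-codeword
that is not a multiple of a codeword. It holds for all $q=2^s$ and for both
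code families. It follows from a structure theorem whose threshold $\frac43d$
cannot be raised for $q=2,4,8$. We also raise the first bound above to
$\frac32d$ and the constant $\frac{32}{27}$ to $\frac43$, and both values are
attained for $q=2,4,8$. We do not determine the exact value of the gap.

The paper is organized as follows. Sec.~\ref{sec:codes} recalls the codes and
their fundamental cones. Sec.~\ref{sec:odd} contains our algebraic tool, which
extends an inequality of Sz\H{o}nyi and Weiner. The lower bounds are in
Sec.~\ref{sec:bounds}, and Sec.~\ref{sec:structure} constructs two families of
light minimal pseudo-codewords. Sec.~\ref{sec:concl} lists what remains open.
The proof of the main theorem is in the appendix.

Throughout, $q$ is a power of two and $\Tr$ is the trace from $\F_q$ to $\F_2$.
Vectors are indexed by the points of $\PG(2,q)$. For a point set $T$ we write
$\one_T$ for its indicator vector and $\omega(T)$ for $\sum_{P\in T}\omega_P$.
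A line is \emph{$T$-odd} or \emph{$T$-even} according to the parity of its
intersection with $T$. Symmetric difference is denoted by $\sd$. Statement
numbers in~\cite{SV} refer to the arXiv version of February 2006.

\section{The Code Families and Their Fundamental Cones}
\label{sec:codes}

The two families can be treated together. Fix a point set $O$ with
$d:=q+2-|O|\ge1$, and call a line a \emph{check} if it misses $O$. A
\emph{codeword} is a point set disjoint from $O$ that meets every check in an
even number of points; we identify it with its indicator vector.

\begin{Definition}
The \emph{fundamental cone} $\K$ consists of the non-negative vectors $\vo$
that vanish on $O$ and satisfy
\begin{equation}\label{eq:cone}
  \omega(L)\ge2\omega_P\qquad\text{for all checks $L$ and all $P\in L$.}
\end{equation}
Its elements are \emph{pseudo-codewords}, and those that span an edge of $\K$
are \emph{minimal}. The AWGNC pseudo-weight of $\vo\ne\mathbf0$ is
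$\wps(\vo)=\|\vo\|_1^2/\|\vo\|_2^2$. Its pseudo-weight for the binary erasure
channel (BEC) is the size of its support. The corresponding gaps are denoted by
$g^{\mathrm{AWGNC}}$ and $g^{\mathrm{BEC}}$.
\end{Definition}

For $O=\emptyset$ we obtain the type-I PG-LDPC code of~\cite{KLF,SV}, with
minimum distance $d=q+2$. If $O$ is a single point, then the cone of the type-I
EG-LDPC code is the face of $\K$ on which $\vo$ vanishes along a fixed check,
the line at infinity. That code has minimum distance $d=q+1$. Hence lower
bounds for $\K$ apply to both families.

Every point $P\notin O$ lies on at least $d-1$ checks. Therefore any
non-negative vector $\vo$ satisfies
\begin{equation}\label{eq:slack}
  \sum_{\text{checks }L\ni P}\bigl(\omega(L)-2\omega_P\bigr)
  \le\|\vo\|_1-d\,\omega_P .
\end{equation}
In particular, $d\,\omega_P\le\|\vo\|_1$ for $\vo\in\K$. Applying
\eqref{eq:slack} to $\one_A$ gives a second fact that we use twice:
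\begin{equation}\label{eq:two}
  \parbox{0.85\linewidth}{if $A$ is a non-empty codeword and $k=|A|-d$, then
  $k\ge0$, and each point of $A$ lies on at least $d-1-k/2$ checks that meet
  $A$ in exactly two points.}
\end{equation}

\section{Counting Odd Lines}
\label{sec:odd}

We represent lines by non-zero coefficient vectors in $\F_q^3$. For each point
$Q$, fix a non-zero linear form $\lambda_Q$ that vanishes on the lines through
$Q$.

\begin{Definition}
A \emph{multiplier of degree $h$} is a function
$\pi:\F_q^3\setminus\{\mathbf0\}\to\F_q$ whose restriction to each plane
$\lambda_Q=0$ is given by a binary form of degree $h$, possibly zero.
\end{Definition}

Whether $\pi(L)\ne0$ does not depend on the vector that represents $L$. If
$h=q-1$, neither does the value $\pi(L)$. We need two examples.
\begin{itemize}
\item For any point set $H$, the product $\pi_H=\prod_{Q\in H}\lambda_Q$ is a
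  multiplier of degree $|H|$. It is non-zero exactly on the lines that miss $H$.
\item If all lines are $C$-even, then $\sqrt{\pi_C}$ is a multiplier of degree
  $|C|/2$. Indeed, on the lines through a point outside $C$, the factors of
  $\pi_C$ come in proportional pairs.
\end{itemize}

\begin{Lemma}\label{lem:index}
Let $T$ be a point set, let $\pi$ be a multiplier of degree $h$, and let $Z$ be
the set of $T$-odd lines on which $\pi$ is non-zero.
\begin{enumerate}
\item[(a)] If $h=q-1$, then $\sum_{L\in Z}\pi(L)=0$.
\item[(b)] If some point $P$ lies on exactly $s$ lines of $Z$, then
           $|Z|\ge s(q+2-h-s)$.
\end{enumerate}
\end{Lemma}

For $\pi=1$, and with $q+1$ in place of $q+2$, part (b) is due to Sz\H{o}nyi
and Weiner~\cite{WS,SW}, who also obtain $q+2$ under an additional assumption.
Our proof follows their idea of counting the zeros of a determinant.

\begin{proof}
The values of a binary form of degree $q-1$ on the $q+1$ points of the
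projective line sum to zero. So $\sum_{L\ni Q}\pi(L)=0$ for each $Q$ if
$h=q-1$, and summing over $Q\in T$ gives (a).

Part (b) is trivial for $s=0$ and $s=q+1$. Otherwise choose a line
$\ell\notin Z$ through $P$, and coordinates in which $\ell=(0,0,1)$. Each point
$R\in\ell$ corresponds to a ratio $(a:b)$, and the other lines through $R$ are
$(a,b,c)$, $c\in\F_q$. Let $s_R$ of them belong to $Z$, and put
\[
  \mu_j(a,b)=\sum_{c:\,(a,b,c)\in Z}c^j\,\pi(a,b,c).
\]
This function is homogeneous of degree $h+j$. We claim that it is given by a
form of that degree. For $h+j\ge q$ this holds by interpolation. For
$h+j\le q-1$, part (a) applied to $c^jg\pi$ gives $\sum_{(a:b)}g\mu_j=0$ for
all forms $g(a,b)$ of degree $q-1-h-j$. These are $q-h-j$ independent
conditions on a space of dimension $q+1$. The forms of degree $h+j$ satisfy
them and span a space of dimension $h+j+1$, so the claim follows.

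The determinant of $(\mu_{i+j})_{0\le i,j<s}$ is thus a form of degree
$s(h+s-1)$. At $R$, this matrix is a sum of $s_R$ matrices of rank one, so the
determinant vanishes there to order at least $s-s_R$. At $P$, the matrix is
$VDV^{\mathsf T}$ with $V$ a non-singular Vandermonde matrix and $D$ a
non-singular diagonal matrix, so the determinant is not the zero form. Hence
$(q+1)s-|Z|=\sum_{R\in\ell}(s-s_R)\le s(h+s-1)$.
\end{proof}

\begin{Corollary}\label{cor:stop}
In Lemma~\ref{lem:index}, suppose that $Z$ is non-empty and that each of its
lines contains at least three points of $T$. Then $|T|\ge\frac32(q+2-h)$.
\end{Corollary}

\begin{proof}
Put $m=q+2-h$. Let $P\in T$ lie on the largest number $s\ge1$ of lines of $Z$.
The multiplier is non-zero on at least $m-1$ lines through $P$. Each of them
contains a further point of $T$, and $s$ of them contain at least two, so
$|T|\ge m+s$. Counting incidences gives $s|T|\ge3|Z|\ge3s(m-s)$. Therefore
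$|T|\ge3(m-s)\ge3(2m-|T|)$.
\end{proof}

\section{Bounds on the Pseudo-Weight}
\label{sec:bounds}

\subsection{Pseudo-Codewords with Zeros and Ones}

\begin{Theorem}\label{th:bec}
A pseudo-codeword with fewer than $\frac32d$ non-zero components is a multiple
of a codeword. In particular, $g^{\mathrm{BEC}}\ge d/2$, and every
non-codeword $\vo\in\K$ with components in $\{0,1\}$ has
$\wps(\vo)\ge\frac32d$.
\end{Theorem}

\begin{proof}
Let $A\ne\emptyset$ be the support, with $k=|A|-d<d/2$. By \eqref{eq:cone}, no
check meets $A$ in exactly one point. So $A$ is a codeword, by
Cor.~\ref{cor:stop} with $\pi=\pi_O$. If a check meets $A$ in exactly two
points, their components are equal. By \eqref{eq:two}, each value taken on $A$
is therefore taken at least $d-k/2>|A|/2$ times. Thus only one value is taken.
\end{proof}

In geometric terms, a set without tangents in $\PG(2,q)$, $q$ even, that is not
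of even type has at least $\frac32q+3$ points.

\subsection{Pseudo-Codewords with Zeros, Ones, and Twos}

Let $t_1$ and $t_2$ be the numbers of ones and twos in $\vo$. The next theorem
removes the hypothesis $t_1\ge d$ from~\cite[Th.~19]{SV}.

\begin{Theorem}\label{th:012}
If $\vo\in\K$ has components in $\{0,1,2\}$ and $t_1,t_2>0$, then
$\wps(\vo)\ge\frac43d$.
\end{Theorem}

\begin{proof}
As in~\cite{SV}, the checks through a two give $t_1+2t_2\ge2d$, and the checks
through a one give $2t_1+t_2\ge2d$. Let a check contain $a$ ones and $b$ twos.
If one of $a,b$ equals $1$, the other is at least $2$, so
$a(a-2)+b(b-2)+ab/2\ge0$ in all cases. Summing over the checks, and applying
\eqref{eq:slack} to the indicator vectors of the ones and of the twos, we get
\[
  d(t_1+t_2)\le t_1^2+t_2^2+t_1t_2/2 .
\]
With $r=t_1/t_2$ we have $\wps(\vo)=t_2(r+2)^2/(r+4)$. For $r\ge2$, the first
inequality gives $\wps(\vo)\ge2d(r+2)/(r+4)\ge\frac43d$. For $r\le\frac12$, the
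second one suffices, since $3(r+2)^2-2(r+4)(2r+1)=4-6r-r^2>0$. For
$\frac12\le r\le2$, the third one suffices, since
\[
  3(r+2)^2(r+1)-4(r+4)(r^2+r/2+1)=(2-r)(r^2+5r-2)\ge0 . \qedhere
\]
\end{proof}

A \emph{hyperoval} is a set of $q+2$ points that meets every line in zero or
two points. In the light minimal pseudo-codewords of~\cite[Ex.~21]{SV}, the
ones form a hyperoval, and $t_2=3,5,8$ for $q=2,4,8$. These values are optimal.

\begin{Theorem}\label{th:2516}
Let $O=\emptyset$, and let $\vo$ be a minimal pseudo-codeword with components
in $\{0,1,2\}$ and $t_2>0$ whose ones form a hyperoval. Then $t_2\ge\frac34d$
and $\wps(\vo)\ge\frac{25}{16}d$.
\end{Theorem}

\begin{proof}
Let $C$ be the hyperoval and $X$ the set of twos. A line that misses $C$ cannot
meet $X$ in exactly one point. If some such line is $X$-odd, then
Cor.~\ref{cor:stop} with $\pi=\sqrt{\pi_C}$ gives $t_2\ge\frac34d$. Hence
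$\wps(\vo)=(d+2t_2)^2/(d+4t_2)\ge\frac{25}{16}d$.

Suppose instead that all $X$-odd lines meet $C$. For distinct $P,Q,R\in C$, the
multiplier $\pi_{C\setminus\{P,Q,R\}}$ has degree $q-1$. Among the lines that
meet $C$, it is non-zero exactly on the sides of the triangle $PQR$. By
Lemma~\ref{lem:index}(a) for $T=\{P\}$ and $T=\{Q\}$, it has the same value on
all three sides. The same lemma for $T=X$ shows that an even number of sides
are $X$-odd. So $C$ splits into two parts $Y,Y'$ such that the $X$-odd lines are
those joining $Y$ to $Y'$. Then $\vo$ is the sum of the codewords $X\cup Y$ and
$X\cup Y'$, which contradicts minimality.
\end{proof}

\subsection{Pseudo-Codewords with Arbitrary Components}

\begin{Theorem}\label{th:main}
Let $\vo\in\K$ be scaled so that $\|\vo\|_1=d$, and suppose that
$\wps(\vo)<\frac43d$. Then there is a non-empty codeword $A$ such that
\[
  \|\vo-\one_A\|_1<d/2
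  \qquad\text{and}\qquad
  \vo-\varepsilon\one_A\in\K\ \text{ for some }\varepsilon>0 .
\]
\end{Theorem}

\begin{proof}
See the appendix.
\end{proof}

\begin{Corollary}\label{cor:main}
For the type-I PG-LDPC and EG-LDPC codes of every order $q=2^s$, each minimal
pseudo-codeword that is not a multiple of a codeword has AWGNC pseudo-weight at
least $\frac43d$. That is, $g^{\mathrm{AWGNC}}\ge d/3$.
\end{Corollary}

\begin{proof}
If $\vo$ is minimal and $\wps(\vo)<\frac43d$, then the decomposition
$\vo=\varepsilon\one_A+(\vo-\varepsilon\one_A)$ forces $\vo$ to be a multiple
of $\one_A$.
\end{proof}

\begin{Remark}
For $q=2,4,8$ there are hyperovals $A,B$ with
$|A\cap B|=d/2$~\cite[Ex.~21]{SV}. The set $A\cup B$ attains the bound of
Th.~\ref{th:bec}, and $\one_A+\one_B$ attains that of Th.~\ref{th:012}. The
vector $\frac12(\one_A+\one_B)$ has pseudo-weight $\frac43d$ and distance at
least $d/2$ from every integer vector, so Th.~\ref{th:main} is sharp too. These
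pseudo-codewords are not minimal, and we do not claim that Cor.~\ref{cor:main}
is sharp.
\end{Remark}

\section{The Structure of Some Minimal Pseudo-Codewords}
\label{sec:structure}

In this section $O=\emptyset$ and $q\ge16$. We use affine coordinates and write
$(m)$ for the point at infinity of the lines of slope $m$. To show that
$\vo\in\K$ is minimal, it suffices to check that the defining inequalities of
$\K$ that hold with equality at $\vo$ determine $\vo$ up to a factor.

A minimal pseudo-codeword of pseudo-weight $(2q+1)^2/(q+2)\approx4q$ is given
in~\cite{SmW}. Our first example has about half that pseudo-weight.

\begin{Example}\label{ex:upper}
Let $V$ be the union of the affine parabolas $y=x^2$ and $y=x^2+1$. Every line
is $V$-even. Each vertical affine line contains one point of each parabola. Let
$M=\{m\ne0:\Tr(1/m)=1\}$. A line of slope $m\in M$ meets $V$ in exactly two
points, which lie on the same parabola and whose abscissas differ by $m$.

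The set $M$ has $q/2$ non-zero elements, so it spans $\F_q$ over $\F_2$. Since
$q/2\ge\log_2q+2$, there are distinct $m_1,m_2\in M$ such that
$M\setminus\{m_1,m_2\}$ still spans. Let $\vo$ be $1$ on $V$, $2$ on $(m_1)$
and $(m_2)$, and $0$ elsewhere. Then $\vo\in\K$. The equalities on the vertical
lines and on the lines with slope in $M\setminus\{m_1,m_2\}$ force a constant
value on $V$. Those on the lines of slope $m_i$ force twice this value at
$(m_i)$. So $\vo$ is minimal. Its AWGNC pseudo-weight is $2(q+2)^2/(q+4)$ and
its BEC pseudo-weight is $2q+2$.
\end{Example}

Together with Th.~\ref{th:bec} and Cor.~\ref{cor:main}, this determines the
order of both gaps.

\begin{Corollary}
For the type-I PG-LDPC codes with $q\ge16$,
\[
  \frac{q+2}{3}\le g^{\mathrm{AWGNC}}<q
  \qquad\text{and}\qquad
  \frac{q+2}{2}\le g^{\mathrm{BEC}}\le q .
\]
\end{Corollary}

According to~\cite[Conj.~15]{SV}, a minimal pseudo-codeword with components in
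$\{0,1\}$ is a codeword. This fails for every $q\ge16$.

\begin{Example}
Fix $\alpha\in\F_q\setminus\F_2$ and $\tau$ with $\Tr\tau=1$. Let
$T=\{c\ne0:\Tr c=0\}\cup\{\tau\}$ and
\[
  S=\{(m):m\ne0\}\cup\{(0,y):y\in T\}\cup\{(1,y):y\notin T\}
    \cup\{(\alpha,y):y\in\F_q\},
\]
where $m$ and $y$ range over $\F_q$. Then $|S|=3q-1$, and $S$ is not a codeword
because the line at infinity is $S$-odd. Vertical lines contain $0$, $q/2$, or
$q$ points of $S$, and horizontal lines contain exactly two. Every other affine
line contains a point $(m)$ and a point $(\alpha,y)$ of $S$. So $\one_S\in\K$.

Join two points of $S$ if their line contains no third point of $S$. It
suffices to show that this graph is connected. The horizontal lines join the
points on $x=0$ and $x=1$ to points on $x=\alpha$. The line through $(0,b)$ and
$(1,c)$, with $b\notin T$ and $c\in T$, joins $(m)$ to $(\alpha,y)$, where
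\[
  m=b+c,\qquad y=b+\alpha m=c+(1+\alpha)m .
\]
For $i\in\F_2$, let $M_i$ consist of the $q/4$ points $(m)$ with $\Tr m=1$ and
$\Tr((1+\alpha)m)=i$. Let $Y_i$ consist of the $q/2$ points $(\alpha,y)$ with
$\Tr y=i$. A point of $M_i$ is joined to a point of $Y_i$ unless $c=0$ or
$b=\tau$. So each point on either side has at most two non-neighbors on the
other side, and $M_i\cup Y_i$ is connected because $q\ge16$. Finally, let
$m\ne0$ have trace $0$. The choices $(b,c)=(0,m)$ and $(b,c)=(m+\tau,\tau)$
join $(m)$ to the points with $y=\alpha m$ and $y=\alpha m+m+\tau$. One of
these lies in $Y_0$ and the other in $Y_1$. Hence $\one_S$ is minimal.
\end{Example}

\section{Conclusions}
\label{sec:concl}

We have shown that the AWGNC and BEC pseudo-weight spectrum gaps of both code
families are at least a fixed fraction of the minimum distance. For the
projective codes, the largest constant that can replace $4/3$ in
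Cor.~\ref{cor:main} for all $q$ is at most $25/16$, the value attained for
$q=2$. Th.~\ref{th:2516} proves the bound $25/16$ for one class of minimal
pseudo-codewords, but we have not been able to prove or disprove it in general.
It also remains open whether $g^{\mathrm{AWGNC}}/q$ has a limit, and our
arguments give no lower bound on the gap for the binary symmetric channel.

\appendix
\section{Proof of Theorem~\ref{th:main}}

We round $\vo$ to a set $S$ and show that $S$ is close to a codeword. If $\vo$
satisfied the odd-set inequalities of the fundamental polytope~\cite{FWK}, this
would follow quickly from Lemma~\ref{lem:index}. It need not satisfy them, but
\eqref{eq:slack} limits the total violation. We discard the points at which the
violation is concentrated, somewhat as unreliable positions are erased in
generalized minimum distance decoding~\cite{Forney}, and apply
Lemma~\ref{lem:index} to the lines that miss these points.

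\subsection{Notation and Inequalities for a Single Line}

We have $\|\vo\|_1=d$ and $\|\vo\|_2^2>3d/4$, and $\omega_P\le1$ by
\eqref{eq:slack}. Put
\[
  S=\{P:\omega_P>\tfrac12\},\qquad e_P=\min(\omega_P,1-\omega_P),\qquad
  y_P=1-2e_P .
\]
The letter $H$ always denotes a point set that contains $O$. Let $\delta_H$ be
the number of $S$-odd lines that miss $H$, and let
\[
  d_H=q+2-|H|,\qquad \Delta_H=\frac{d_H}2-\sum_{P\notin H}e_P,\qquad
  D_H=\sum_{P\notin H}e_Py_P .
\]
Adding a point $P$ to $H$ lowers $\Delta_H$ by $y_P/2$. Write $\Delta=\Delta_O$
and $D^+=\sum_{P\in S}e_Py_P$. Since $e_P+e_Py_P=2\omega_P(1-\omega_P)$, the
hypothesis gives
\begin{equation}\label{eq:hyp}
  0\le D^+\le D_O<\Delta\le d/2,
  \qquad\text{and so}\qquad
  W:=\frac{d/2+\Delta-D^+}{3}>\frac d6 .
\end{equation}

We also use the truncated vector $\mathbf f$ with $f_P=\min(\omega_P,\frac23)$.
Let $u_P=|f_P-\one_S(P)|\le\frac12$. Outside $S$ we have $u_P=e_P$. On $S$ we
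have $u_P=\max(e_P,\frac13)\le e_P+y_P(1-e_P)/3$. Since
$\sum_{P\in S}y_P=d-\sum_Pe_P=d/2+\Delta$, it follows that
\begin{equation}\label{eq:U}
  U_H:=\sum_{P\notin H}u_P\le d_H/2-\Delta_H+W .
\end{equation}

For a check $L$ and $V\subseteq L$, put
$\dist_L(\mathbf x,V)=\sum_{P\in L}|x_P-\one_V(P)|$. Two subsets of odd size
differ in at least two points. So at most one set $V\subseteq L$ of odd size
has $\dist_L(\vo,V)<1$. If there is one, call it $V_L$ and put
$v(L)=1-\dist_L(\vo,V_L)$. Otherwise put $v(L)=0$. Finally, define
\[
  b(L)=\sum_{P\in L\cap S}y_P\bigl(\omega(L)-2\omega_P\bigr)\ge0,\qquad
  B_H=\sum_{L\cap H=\emptyset}b(L).
\]
By \eqref{eq:slack}, $B_O\le dD^+$.

\begin{Lemma}\label{lem:line}
Let $L$ be a check and $v=v(L)$.
\begin{enumerate}
\item[(a)] $\dist_L(\mathbf f,V)\ge1$ for all $V\subseteq L$ of odd size.
\item[(b)] $b(L)\ge2v$. If $V_L=S\cap L$, then also $b(L)\ge3v-2v^2$.
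\end{enumerate}
\end{Lemma}

\begin{proof}
(a) If $|V|\ge3$, each point of $V$ contributes at least $\frac13$. If
$V=\{P\}$, then \eqref{eq:cone} gives
$f(L\setminus\{P\})\ge\min(\omega(L\setminus\{P\}),\frac23)\ge f_P$.

(b) Let $v>0$. Then $|V_L|\ge3$ by \eqref{eq:cone}. Let $a_1\le a_2\le a_3$ be
the three smallest of the numbers $1-\omega_P$, $P\in V_L$, and put
$t=1-a_1-a_2-a_3\ge v$. Then $\omega(L)\ge2+t$. So if the $i$th of these points
lies in $S$, it contributes to $b(L)$ at least
\[
  (1-2a_i)(t+2a_i)=t+2a_i(1-t-2a_i).
\]
For $i=1,2$ we have $2a_i\le1-t$. These two points therefore lie in $S$, and
$b(L)\ge2t\ge2v$.

Now let $V_L=S\cap L$. If $t>\frac12$, then $2t\ge\max(1,2v)\ge3v-2v^2$. If
$t\le\frac12$, the sum of the three contributions is concave on the polygon
$0\le a_i\le\frac12$, $\sum a_i=1-t$. The vertices of this polygon are the
permutations of $(0,\frac12-t,\frac12)$. So $b(L)\ge3t-2t^2\ge3v-2v^2$.
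\end{proof}

Let $T$ be a point set and $P\notin H$. Let $s_P$ be the number of $T$-odd
lines through $P$ that miss $H$. Let $v_P$ be the sum of $v(L)$ over the lines
$L\ni P$ that miss $H$ and for which $V_L$ is $T\cap L$ or
$(T\cap L)\sd\{P\}$. Write $\epsilon_Q=|\omega_Q-\one_T(Q)|$. Apart from its
contribution to $v_P$, a line $L\ni P$ that misses $H$ satisfies
$\epsilon(L\setminus\{P\})\ge1-\epsilon_P$ if it is $T$-odd, and
$\epsilon(L\setminus\{P\})\ge\epsilon_P$ if it is $T$-even. There are at least
$d_H-1$ such lines, so
\begin{equation}\label{eq:local}
  \sum_{Q\notin H}\epsilon_Q\ge d_H\epsilon_P+(1-2\epsilon_P)s_P-v_P .
\end{equation}
By Lemma~\ref{lem:line}(a), the same holds for $\mathbf f$ in place of $\vo$,
without the term $v_P$. Unless stated otherwise, $s_P$ and $v_P$ refer to
$T=S$. For this choice, Lemma~\ref{lem:index}(b) with $\pi=\pi_H$ and
Lemma~\ref{lem:line}(a) give, for every $P\notin H$,
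\begin{equation}\label{eq:sandwich}
  s_P(d_H-s_P)\le\delta_H\le\sum_{Q\notin H}u_Qs_Q .
\end{equation}

Suppose that $\Delta>W$, and take $H=O$. Then $U_O<d/2$ by \eqref{eq:U}, and
\eqref{eq:local} for $\mathbf f$ shows that all $s_P$ are smaller than $d/2$.
By \eqref{eq:sandwich}, their maximum $s$ satisfies $s(d-s)\le sU_O$, so $s=0$.
Thus $A=S$ is a codeword at distance $d/2-\Delta$ from $\vo$, and we may skip
to Sec.~\ref{sec:face}. Until then we assume that $\Delta\le W$.

\subsection{Completing \texorpdfstring{$S$}{S} to a Codeword}

\begin{Lemma}\label{lem:complete}
Suppose that $d_H>0$ and that a real number $x\le d_H/2$ satisfies
$\delta_H<x(d_H-x)$ and $U_H\le d_H-x$. Then there is a codeword $A$ with
$|(A\sd S)\setminus H|<x$.
\end{Lemma}

\begin{proof}
The hypotheses imply $x>0$. If some $P\notin H$ has $s_P\ge x$, then
$s_P>d_H-x$ by \eqref{eq:sandwich}. The hypotheses then hold for $H\cup\{P\}$
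and $x-1$, and it suffices to prove the lemma for this pair. So we may assume
that $s=\max_{P\notin H}s_P<x$. Now \eqref{eq:sandwich} gives
$s(d_H-s)\le s(d_H-x)$, whence $s=0$. Thus $\delta_H=0$, and also $U_H<d_H$.

Let $P\in H\setminus O$ and $G=H\setminus\{P\}$. Suppose that, among the lines
through $P$ that miss $G$, exactly $s'$ are $S$-odd and $s''$ are $S$-even. All
other lines that miss $G$ are $S$-even. Lemma~\ref{lem:index}(b) with
$\pi=\pi_G$ gives $s'\ge s'(d_H+1-s')$, so $s'=0$ or $s'\ge d_H$. Replacing $S$
by $S\sd\{P\}$ shows the same for $s''$. If both were non-zero, then
Lemma~\ref{lem:line}(a) would give $U_H\ge s'(1-u_P)+s''u_P\ge d_H$. Hence one
of them is zero.

Let $A$ be obtained from $S$ by switching all $P\in H\setminus O$ with $s'>0$.
Every check with at most one point in $H$ is then $A$-even. If a check $L$ were
$A$-odd, it would be the only $A$-odd line that misses $G=H\setminus L$.
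Lemma~\ref{lem:index}(b) would give $1\ge d_G-1\ge d_H+1$, which is false.
\end{proof}

\subsection{Discarding Points}

For a set $H$ with $\Delta_H>0$ and a point $P\notin H$, put
$\eta_P=2Wy_P/\Delta_H$ and $\varphi_P=v_P/\Delta_H$. Call $P$ \emph{removable}
if
\[
  \eta_P<1\qquad\text{and}\qquad
  \varphi_P\ge1+\frac{\eta_P^2}{4(1-\eta_P)}=\frac{(2-\eta_P)^2}{4(1-\eta_P)} .
\]
Start with $H=O$, and add removable points to $H$ one at a time until there is
none. We keep track of the quantity
\[
  \Lambda_H=\Delta_H(d_H/2-W)-B_H/3 .
\]

\begin{Lemma}\label{lem:chain}
Every set $H$ in this chain satisfies $\Delta_H>\frac58\Delta$, $\Lambda_H>0$,
and
\begin{equation}\label{eq:inv}
  W^2(D_H-\Delta_H)<\Delta_H^2(W-\Delta_H)+W\Lambda_H .
\end{equation}
\end{Lemma}

\begin{proof}
Consider a step from $H$ to $H'=H\cup\{P\}$, and drop the index $P$. By
Lemma~\ref{lem:line}(b), $B_H-B_{H'}\ge2v$. Since
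$(2-\eta)^2-8\eta(1-\eta)=(2-3\eta)^2$, we have $\varphi\ge2\eta$, that is,
$v\ge4Wy$. Summing over the steps so far gives $8W\sum y\le B_O<6W\Delta$, by
\eqref{eq:hyp}. Hence $\Delta_{H'}=\Delta-\frac12\sum y>\frac58\Delta$. In
particular, the process is well defined.

Initially, $\Lambda_O\ge(\Delta-D^+)(d-\Delta)/3>0$. As $d_H/2-W\le2W$, each
step satisfies
\[
  \Lambda_{H'}-\Lambda_H\ge-\frac{\Delta_H}2-Wy+\frac{2v}3
  =\frac{\Delta_H}6(4\varphi-3-3\eta)
  \ge\frac{\Delta_H(1-2\eta)^2}{6(1-\eta)}\ge0 .
\]
So $\Lambda_H$ stays positive. We have $\eta^2\le\frac34\eta+(1-2\eta)^2$ for
all real $\eta$, and $\Delta_H\le\Delta\le W$. Therefore
\[
  \frac{W^2y^2}2=\frac{\eta^2\Delta_H^2}8
  \le\frac3{16}W\Delta\,y+W(\Lambda_{H'}-\Lambda_H).
\]
The difference $D_H-\Delta_H$ is negative at the start and grows by $y^2/2$ in
each step. Summing over the steps gives
$W^2(D_H-\Delta_H)<\frac38W\Delta(\Delta-\Delta_H)+W\Lambda_H$. This implies
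\eqref{eq:inv}, because $\Delta_H^2\ge\frac38\Delta^2$ and
$W-\Delta_H\ge W(\Delta-\Delta_H)/\Delta\ge0$.
\end{proof}

\subsection{Counting the Remaining Odd Lines}

Let $H$ be the last set of the chain and let $P\notin H$. For $T=S$, inequality
\eqref{eq:local} reads
\[
  y_P(s_P-d_H/2)\le\Delta_H(\varphi_P-1).
\]
If $y_P=0$, this would make $P$ removable, so $\eta_P>0$. Moreover,
$(\varphi_P-1)(1-\eta_P)\le\eta_P^2/4$. For $\eta_P<1$ this holds because $P$
is not removable. For $\eta_P\ge1$ it holds because $\varphi_P\ge0$ and
$\eta_P-1\le\eta_P^2/4$. With $K=2W/\Delta_H\ge2$ we obtain
\begin{equation}\label{eq:point}
  s_P-\frac{d_H}2\le2W\,\frac{\varphi_P-1}{\eta_P}
  \le2W\Bigl(\varphi_P-1+\frac{\eta_P}4\Bigr)
  =Kv_P-2W+\frac{W^2y_P}{\Delta_H}.
\end{equation}

An $S$-odd check $L$ has $e(L)=1-v(L)$ if $V_L=S\cap L$, and $e(L)\ge1$
otherwise. Hence
\[
  \delta_H\le\sum_{P\notin H}e_Ps_P+{\sum_L}'v(L),
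\]
where the last sum is over the lines that miss $H$ and have $V_L=S\cap L$. We
insert \eqref{eq:point} and collect the terms involving $v=v(L)$ for each line
$L$ that misses $H$.
\begin{itemize}
\item If $V_L=S\cap L$, they add up to
  $Kv(1-v)+v\le\frac{K+1}3(3v-2v^2)$, where we used $K\ge2$.
\item If $V_L=(S\cap L)\sd\{P\}$ for a point $P$, they amount to
  $Ke_Pv\le Kv/2$.
\item Otherwise there are no such terms.
\end{itemize}
By Lemma~\ref{lem:line}(b), the total is at most $\frac{K+1}3b(L)$ in each
case. Substituting $B_H/3=\Delta_H(d_H/2-W)-\Lambda_H$ and then using
\eqref{eq:inv}, we get
\begin{align*}
  \delta_H
  &\le\Bigl(\frac{d_H}2-2W\Bigr)\Bigl(\frac{d_H}2-\Delta_H\Bigr)
      +\frac{W^2D_H}{\Delta_H}+\frac{K+1}3B_H\\
  &=\frac{d_H^2}4-W^2+W\Delta_H+\frac{W^2(D_H-\Delta_H)}{\Delta_H}
      -(K+1)\Lambda_H\\
  &<\frac{d_H^2}4-(W-\Delta_H)^2 .
\end{align*}
Note that $d_H\ge2\Delta_H>0$. In view of \eqref{eq:U},
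Lemma~\ref{lem:complete} applies with $x=d_H/2-(W-\Delta_H)$. It yields a
codeword $A$ with $|(A\sd S)\setminus H|<d_H/2$.

\subsection{The Distance to the Codeword}

Now let $H$ be any set of the chain. Put $M_H=(A\sd S)\setminus H$ and
$C_H=\sum_{P\in M_H}y_P$. We apply \eqref{eq:local} with $T=A$ to a point
$P\in M_H$. Here $s_P=0$ and $\epsilon_P=(1+y_P)/2$, and the left-hand side is
$d_H/2-\Delta_H+C_H$. So
\[
  d_Hy_P/2\le C_H-\Delta_H+v_P ,
\]
with $v_P$ referring to $T=A$. All checks are $A$-even, so each of them
contributes to at most one $v_P$. Hence $\sum_{P\in M_H}v_P\le B_H/2$. From
$\Lambda_H>0$ and $W>d_H/6$ we get $B_H<d_H\Delta_H$. Summing over $M_H$
therefore gives
\begin{equation}\label{eq:gap}
  \bigl(d_H/2-|M_H|\bigr)\,(C_H-\Delta_H)<0 .
\end{equation}
In particular, $2|M_H|\ne d_H$.

We know that $2|M_H|<d_H$ for the last set of the chain. Going back one step
increases $d_H$ by one and $|M_H|$ by at most one. Since both are integers, the
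previous set satisfies $2|M_H|\le d_H$, and hence $2|M_H|<d_H$. By induction
this holds for $H=O$. Then \eqref{eq:gap} gives $C_O<\Delta$, and so
\[
  \|\vo-\one_A\|_1=d/2-\Delta+C_O<d/2 .
\]

\subsection{Subtracting the Codeword}
\label{sec:face}

We now have a codeword $A$ with $E:=\|\vo-\one_A\|_1<d/2$. It is non-empty
because $\|\vo\|_1=d$. Put $k=|A|-d\ge0$ and $\mu=\sum_{P\notin A}\omega_P$.
Then $E=k+2\mu$, and in particular $k<d/2$.

A point $R\notin A\cup O$ lies on at least $d-1-|A|/2$ checks that miss $A$. By
\eqref{eq:cone}, $\mu\ge\omega_R(d-k)/2$. Thus
$\omega_R\le(E-k)/(d-k)<\frac12$.

Next let $P\in A$. If a check $L$ meets $A$ exactly in $P$ and $Q$, then
\eqref{eq:cone} at $Q$ gives $(1-\omega_Q)+\omega(L\setminus A)\ge1-\omega_P$.
By \eqref{eq:two}, $E\ge(d-k/2)(1-\omega_P)$. Thus $\omega_P>\frac13$.

So $\vo$ lies in $(\frac13,1]$ on $A$ and in $[0,\frac12)$ outside $A$. In
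particular, $\one_A$ vanishes wherever $\vo$ does. Suppose that
$\omega_R=\omega(L\setminus\{R\})$ for a check $L\ni R$. If $R\notin A$, then
$L\setminus\{R\}$ contains fewer than two points of $A$, and hence none. If
$R\in A$, then it contains fewer than three, and hence exactly one. Thus every
defining inequality of $\K$ that holds with equality at $\vo$ also holds with
equality at $\one_A$. It follows that $\vo-\varepsilon\one_A\in\K$ for small
$\varepsilon>0$. \qed

\end{document}
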